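# Global separation of variables for soliton equations via their binary constrained flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known separated variables for binary constrained flows are defined only at generic points of the phase space. We show that the variables can be separated at every point. The characteristic matrix of the flow is bordered by one constant column. Its maximal minors then generate an ideal whose colength always equals the number of degrees of freedom. This gives a symplectic isomorphism of the whole phase space onto an explicit open subset of the Hilbert scheme of points in the plane. The map and its inverse are polynomial, and all separated pairs lie on one spectral curve, which may be singular or reducible. The rank of the integrals of motion is found at each point, and the Jacobi inversion problem is established on the regular part of every level set. The results apply to the KdV, Gelfand–Dickey and $r\times r$ AKNS hierarchies, with Bargmann or higher-order constraints.

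**Keywords:** binary constrained flow, separation of variables, Jacobi inversion problem, Lax representation, Hilbert scheme.

## 1. Introduction

Separation of variables reduces the integration of a Hamiltonian system to quadratures on curves. For a system with $n$ degrees of freedom and commuting integrals $H_1,\dots,H_n$, one looks for functions $u_k,v_k$ satisfying
$$\{u_k,u_l\}=\{v_k,v_l\}=0,\qquad \{v_k,u_l\}=\delta_{kl},\tag{1.1}$$
together with separated equations
$$f_k(u_k,v_k,H_1,\dots,H_n)=0,\qquad k=1,\dots,n.\tag{1.2}$$
When there is a Lax matrix, the usual candidates are the poles of a normalized eigenvector and the corresponding eigenvalues [1–4].

Binary constrained flows couple a soliton hierarchy to $N$ eigenfunctions and $N$ adjoint eigenfunctions [5–7]. For them the usual recipe gives too few pairs. Zeng and Ma [8] supplied the missing pairs for the $2\times2$ flows of the KdV, AKNS and Kaup–Newell hierarchies, and higher-order constraints were treated in [9]. The variables of [8] are local. They require simple zeros and do not determine the signs of the eigenfunctions. The inverse formulas are singular where a component of an eigenfunction vanishes, and in the AKNS case one variable is the logarithm of a potential.

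Such restrictions are common. For coadjoint orbits and Hitchin systems, separated variables identify the phase space with a Hilbert scheme of points locally or birationally [10,11]. Collisions of the points were studied in rank two in [12]. Choi and Xu [13] recently replaced the divisor of poles by a subscheme, for arbitrary spectral curves over a base of genus at least two, and obtained Lagrangian correspondences. Global isomorphisms are known for Mumford's system and Vanhaecke's generalization of it [14,15]. Huibregtse [16] showed that certain charts of the Hilbert scheme, including the rectangular ones, are affine spaces. Matviichuk, Pym and Schedler [17] obtained Darboux coordinates on the triangular chart from Hilbert–Burch matrices. These results do not cover binary constrained flows.

In this paper we separate the variables of binary constrained flows on the whole phase space. The main idea is to normalize the eigenvector of the Lax matrix by a vector
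$$\beta(\lambda)=b+\Phi(\lambda-\Lambda)^{-1}a$$
built from the eigenfunctions $\Phi$ and two constant cyclic vectors $a,b$. We then keep the ideal of the separated points, and not only their coordinates. With this normalization no point can escape to infinity, and the ideal determines the point of phase space. The main result is the Theorem in section 2.2. It needs no assumption on the initial data or on the spectral curve, and it appears to be new already for the $2\times2$ flows of [8].

Several ingredients are borrowed. Dynamical normalizations were used in [1,18]. The block matrix $T$ below comes from [19], see also [20]. The bracket computation at generic points is a variant of those in [2–4]. Recovering a Lax matrix from a curve and a subscheme is a form of the spectral correspondence, as in [13].

In section 2 we prove the general result, compute the rank of the integrals and derive the Jacobi inversion problem. Section 3 treats the KdV and Gelfand–Dickey hierarchies. Section 4 treats the AKNS hierarchy and shows that the cyclicity assumptions cannot be dropped. Section 5 contains remarks and lists the cases that are not covered, among them the Kaup–Newell flows.

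## 2. Global separation of variables for binary constrained flows

### 2.1 Binary constrained flows and their Lax matrices

Fix integers $r\ge2$, $N\ge1$ and a rational number $s\ge0$. Put $R=\mathbb C[\lambda,z]$, and let $R_r$ be the space of polynomials of degree less than $r$ in $z$. For a rational function $f$, give $f(\lambda)z^l$ the weight $\deg f+ls$. The weight of a polynomial in $z$ is the largest weight of its terms.

Set $D=N+(r-1)s$. Let $W$ be spanned by the monomials in $R_r$ of weight at most $D-1$, and $W'$ by the $r$ monomials in $R_r$ with weight in $(D-1,D]$. Then
$$n:=\dim W=rN+\sum_{l=1}^{r-1}\lfloor ls\rfloor,\qquad R_r=W\oplus W'\oplus\lambda W'\oplus\lambda^2W'\oplus\cdots.\tag{2.1}$$

We fix the following constant data. Below, adj denotes the adjugate matrix.

**(A)** An $N\times N$ matrix $\Lambda$ with a cyclic vector $a$. Put $K(\lambda)=\det(\lambda-\Lambda)$. Cyclicity means that the components of $\operatorname{adj}(\lambda-\Lambda)a$ form a basis of the polynomials in $\lambda$ of degree less than $N$. For distinct eigenvalues one may take $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ and $a=(1,\dots,1)^T$.

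**(B)** Rational numbers $\epsilon_1,\dots,\epsilon_r\in[0,1)$, a polynomial matrix $Y^0(\lambda)$ whose $(i,j)$ entry is a constant multiple of $\lambda^{s+\epsilon_j-\epsilon_i}$, and a vector $b$ with $b_i=0$ whenever $\epsilon_i>0$. We require the components of
$$G^0=\lambda^N\operatorname{adj}(z-Y^0)\,b\tag{2.2}$$
to form a basis of $W'$. Note that $G_i^0$ is homogeneous of weight $D-\epsilon_i$.

Condition (B) is verified for the individual hierarchies in sections 3 and 4.

Let $\mathcal L$ be the affine space of triples $(Y,\Phi,\Psi)$. Here $\Phi$ is an $r\times N$ matrix, $\Psi$ is an $N\times r$ matrix, and $Y(\lambda)$ is a polynomial matrix with $\deg(Y-Y^0)_{ij}<s+\epsilon_j-\epsilon_i$. The Lax matrix and the spectral polynomial are
$$M(\lambda)=Y(\lambda)+\Phi(\lambda-\Lambda)^{-1}\Psi,\qquad F(\lambda,z)=K(\lambda)\det(z-M(\lambda)).\tag{2.3}$$

Write $\widehat f=(f(\mu)-f(\lambda))/(\lambda-\mu)$. The nonzero Poisson brackets are
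$$\{\Psi_{ji},\Phi_{ij}\}=1,\qquad \{Y_{ij}(\lambda),Y_{kl}(\mu)\}=\delta_{jk}\widehat Y_{il}-\delta_{il}\widehat Y_{kj}.\tag{2.4}$$
The second is the standard linear $r$-matrix bracket. Its right side has degree less than $s+\epsilon_j-\epsilon_i$ in $\lambda$, so it is consistent with the coefficients of $Y$ that we have fixed.

Let $\Gamma$ be the group of constant matrices $g$ with $(g-1)_{ij}=0$ unless $\epsilon_j>\epsilon_i$. It fixes $b$ and acts on $\mathcal L$ by
$$(Y,\Phi,\Psi)\mapsto(gYg^{-1},g\Phi,\Psi g^{-1}).$$
This action preserves $F$ and the bracket.

Since $s+\epsilon_j-\epsilon_i>-1$, we also have $\deg(M-Y^0)_{ij}<s+\epsilon_j-\epsilon_i$. Hence $F$, which is a polynomial by (2.7) below, lies in the affine space
$$\mathcal F=\{f\in R:\ f-Kz^r\in R_r,\quad f-\lambda^N\det(z-Y^0)\text{ has weight}<D+s\}.$$
Fix $F_0\in\mathcal F$ and a basis $w_1,\dots,w_n$ of $W$. The phase space $\mathcal P$ and the integrals $H_\alpha$ are defined by
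$$\mathcal P=\{(Y,\Phi,\Psi)\in\mathcal L:\ F-F_0\in W\}/\Gamma,\qquad F=F_0+\sum_{\alpha=1}^nH_\alpha w_\alpha.\tag{2.5}$$
We shall see that $\mathcal P$ is smooth and inherits a symplectic structure from (2.4).

The flows arise in the standard way [21]. Suppose that $\Lambda$ is diagonal and that $\det(z-Y^0)$ has distinct roots. Near $\lambda=\infty$ the matrix $M$ has eigenvalues $z_i(\lambda)$ and spectral projectors $\Pi_i(\lambda)$, which are Puiseux series. Choose finite sums $\kappa_i(\lambda)$ of fractional powers of $\lambda$ that are permuted in the same way as the $z_i$ around $\infty$. Set
$$V=\sum_i\kappa_i\Pi_i,\qquad h=\operatorname{res}\sum_i\kappa_iz_i,$$
where res is the coefficient of $\lambda^{-1}$. Then $h$ is a polynomial in the coefficients of $F$, and $dh=\operatorname{res}\operatorname{tr}(V\,dM)$. The flow $\dot f=\{h,f\}$ is
$$\dot M=[V_+,M],\qquad \dot\phi_j=V_+(\lambda_j)\phi_j,\qquad \dot\psi_j=-\psi_jV_+(\lambda_j).\tag{2.6}$$
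Here $V_+$ is the polynomial part of $V$, the $\phi_j$ are the columns of $\Phi$, and the $\psi_j$ are the rows of $\Psi$. These are the binary constrained flows. Two of them, taken as the $x$- and $t$-flows, factorize a soliton equation. The results of this section use only (A) and (B).

### 2.2 The global separation of variables

Define a square matrix $T$ and polynomial vectors $X\in R^N$, $G\in R^r$ by
$$T=\begin{pmatrix}\lambda-\Lambda&-\Psi\\-\Phi&z-Y(\lambda)\end{pmatrix},\qquad \det T=F,\qquad \binom XG=\operatorname{adj}T\binom ab.\tag{2.7}$$
Let $I\subset R$ be the ideal generated by $F$ and the components of $X$ and $G$. It is the ideal of maximal minors of $T$ bordered by the column $\binom ab$. The group $\Gamma$ fixes $X$ and sends $G$ to $gG$, so it preserves $I$.

By (2.7),
$$(\lambda-\Lambda)X=\Psi G+aF,\tag{2.8a}$$
$$zG=YG+\Phi X+bF.\tag{2.8b}$$
Eliminating $X$ gives
$$G=K\operatorname{adj}(z-M)\beta,\qquad \beta(\lambda)=b+\Phi(\lambda-\Lambda)^{-1}a.\tag{2.9}$$
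Since $\deg(\beta_i-b_i)\le-1<-\epsilon_i$, the equations (2.9) and (2.8a) imply
$$G_i\in R_r,\qquad G_i-G_i^0\text{ has weight}<D-\epsilon_i,\tag{2.10a}$$
$$X-z^r\operatorname{adj}(\lambda-\Lambda)a\in R_r^N,\qquad F-z^rK\in R_r.\tag{2.10b}$$
These leading terms are the same at all points of $\mathcal L$, which is what makes the construction global.

**Proposition 1.** *Let $X,G,F$ be any polynomials satisfying (2.10).*

*(a) Every $f\in R$ has a unique expansion*
$$f=w+p(\lambda)G+p'(z)X+p''F,\tag{2.11}$$
*with $w\in W$, polynomial row vectors $p(\lambda)$, $p'(z)$, and $p''\in R$. Its coefficients are polynomials in those of $f,X,G,F$. If $f\in R_r$, then $p'=0$, $p''=0$, and no term $p_iG_i$ has larger weight than $f$.*

*(b) If (2.8) also holds, then the ideal $I$ generated by $X,G,F$ satisfies $R=I\oplus W$.*

*Proof.* (a) By (A), each polynomial in $\lambda$ is uniquely of the form $c\operatorname{adj}(\lambda-\Lambda)a+e(\lambda)K$ with a constant row $c$. So if $f$ has degree $r+l\ge r$ in $z$, its highest power of $z$ is removed in exactly one way by subtracting $z^l(cX+eF)$. Repeating this step reduces $f$ to $R_r$ and determines $p'$ and $p''$.

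By (2.1) and (B), the polynomials $\lambda^kG_i^0$ form a homogeneous basis of the span of the monomials of $R_r$ outside $W$. By (2.10a) and induction on the weight, we obtain $w$ and $p$, their uniqueness, and the bound. Only fixed constant matrices are inverted in this process, so the dependence is polynomial.

(b) We work modulo $F$. Let $I_0$ consist of the elements $p(\lambda)G+cX$ with $c$ constant. By (2.8a), $I_0$ is stable under multiplication by $\lambda$. Hence $I=\sum_kz^kI_0$.

By (2.8b), $z\,p(\lambda)G\in I_0$. Induction on $k$ then shows that each element of $z^kI_0$ has the form $p(\lambda)G+p'(z)X$. Thus $I$ consists exactly of the polynomials with $w=0$ in (2.11). This completes the proof.

So $I$ has colength $n$ at every point of $\mathcal L$. We denote its zeros, repeated according to multiplicity, by $(u_k,v_k)$, $k=1,\dots,n$.

We recall some facts about the Hilbert scheme of ideals of colength $n$ in $R$ [22]. It is smooth and irreducible of dimension $2n$. The ideals of $n$ distinct points form a dense open subset, and the form $\sum dv_k\wedge du_k$ on this subset extends to a symplectic form on the whole space.

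The monomials of $W$ fill a Young diagram. Therefore
$$\mathcal U=\{I:\ R=I\oplus W\}$$
is an affine open subset of the Hilbert scheme [23]. Let $\rho:R\to W$ be the projection along $I$. The coordinate ring of $\mathcal U$ is generated by the coefficients of the polynomials $\rho(\lambda^kz^l)$. By Proposition 1, we have a morphism $\mathcal L\to\mathcal U$.

By (2.10a) and (B), at each point of $\mathcal L$ there is a unique $g\in\Gamma$ with $G-gG^0\in W^r$, and $g$ depends polynomially on the point. Hence
$$\mathcal L\cong\Gamma\times\mathcal L_0,\qquad \mathcal L_0=\{G-G^0\in W^r\}.$$
We identify $\mathcal L/\Gamma$ with $\mathcal L_0$.

**Proposition 2.** *The map $(Y,\Phi,\Psi)\mapsto(I,\ F+W)$ is an isomorphism of $\mathcal L_0$ onto $\mathcal U\times\mathcal F/W$.*

*Proof.* We construct the inverse. Given $I\in\mathcal U$ and $F_0\in\mathcal F$, put
$$F=(1-\rho)F_0,\qquad G=(1-\rho)G^0,\qquad X^0=(1-\rho)\,z^r\operatorname{adj}(\lambda-\Lambda)a.\tag{2.12}$$
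These polynomials lie in $I$ and satisfy (2.10). Since $I\cap W=0$, Proposition 1(a) shows that each element of $I\cap R_r$ is uniquely of the form $p(\lambda)G$.

We first find $\Psi$. The components of $(\lambda-\Lambda)X^0-aF$ lie in $I\cap R_r$ and have weight at most $D+s$. Hence
$$(\lambda-\Lambda)X^0-aF=S(\lambda)G,\qquad \deg S_{ji}\le s+\epsilon_i.$$
Divide on the left by $\lambda-\Lambda$, and define $X$ by
$$S=(\lambda-\Lambda)S_1+\Psi,\qquad X=X^0-S_1G,\tag{2.13}$$
where $\Psi$ is constant. Then (2.8a) holds, $X$ satisfies (2.10b), and $X$ has weight at most $D+s-1$.

Next we find $\Phi$ and $Y$. The coefficient of $z^r$ in $zG-bF$ has degree less than $N$ in $\lambda$. By (A), it equals $\Phi\operatorname{adj}(\lambda-\Lambda)a$ for a unique constant $\Phi$. Then $zG-bF-\Phi X$ has components in $I\cap R_r$, so it equals $Y(\lambda)G$ for a unique polynomial matrix $Y$. This is (2.8b).

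Because $(z-Y^0)G^0=b\lambda^N\det(z-Y^0)$, the $i$-th component of
$$(Y-Y^0)G=(z-Y^0)G-bF-\Phi X$$
has weight less than $D+s-\epsilon_i$. By Proposition 1(a), $\deg(Y-Y^0)_{ij}<s+\epsilon_j-\epsilon_i$. So $(Y,\Phi,\Psi)\in\mathcal L$.

We now check that $X,G,F$ are the minors attached to this triple. By (2.8),
$$\det T\cdot\binom XG=F\operatorname{adj}T\binom ab.$$
By Proposition 1, the polynomials $X,G,F$ generate $I$. The generator $F$ is redundant, by (2.8a) and $a\ne0$. As $I$ has finite colength, the components of $X$ and $G$ have no common factor. Thus $F$ divides $\det T$. Both have leading term $Kz^r$ in $z$, so they are equal, and (2.7) follows. The triple therefore lies in $\mathcal L_0$ and maps to $(I,F_0+W)$.

Conversely, take any point of $\mathcal L_0$ with this image. Its $F$ and $G$ are given by (2.12). Its $X$ has the form $X^0-S_1G$, because $X^0-X$ has components in $I\cap R_r$. Then (2.8a) forces (2.13), and (2.8b) forces $\Phi$ and $Y$. So the preimage is unique.

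Every step above is polynomial in the coordinates of $\mathcal U$ and the coefficients of $F_0$. This completes the proof.

We turn to the Poisson brackets. Call a point of $\mathcal L$ *generic* if the $u_k$ are distinct and $K(u_k)\ne0$ for all $k$. By Proposition 2 the generic points are dense.

Put $L(\lambda)=(M(\lambda)\,|\,\beta(\lambda))$ and $E=(1\,|\,0)$, both of size $r\times(r+1)$. From (2.4) and the resolvent identity,
$$\{L_{ij}(\lambda),L_{kl}(\mu)\}=\delta_{jk}\widehat L_{il}-\delta_{il}\widehat L_{kj}.$$
For constant rows $\eta,\eta'$ and columns $\xi,\xi'$, this reads
$$\{\eta L(\lambda)\xi,\ \eta'L(\mu)\xi'\}=(\eta'E\xi)(\eta\widehat L\xi')-(\eta E\xi')(\eta'\widehat L\xi).\tag{2.14}$$

**Proposition 3.** *At generic points the functions $u_k,v_k$ satisfy (1.1). The coefficients of $F$ commute with each other, and those of the monomials outside $W$ commute with all $u_k,v_k$.*

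*Proof.* Let $(u,v)$ be one of the zeros. Near it, $I$ is generated by the maximal minors of $L(\lambda)-zE$, by (2.8a) and (2.9). The zero is simple, so $L(u)-vE$ has rank exactly $r-1$. Let $\eta$ span its left kernel.

Row and column operations reduce $L-zE$ locally to the direct sum of an identity matrix and a row $(f_1,f_2)$, where $f_1,f_2$ are local coordinates. Hence $\eta L'(u)$ and $\eta E$ are independent functionals on the two-dimensional right kernel of $L(u)-vE$. Here the prime denotes $d/d\lambda$. Choose $\xi,\zeta$ in this kernel with
$$\eta L'(u)\xi=1,\qquad \eta E\xi=0,\qquad \eta L'(u)\zeta=0,\qquad \eta E\zeta=-1.$$
Differentiate $\eta(L(u)-vE)=0$ and multiply by $\xi$ and by $\zeta$. This gives
$$du=-\eta\,dL(u)\,\xi,\qquad dv=-\eta\,dL(u)\,\zeta,\tag{2.15}$$
where $dL(u)$ is taken at a fixed value of the spectral parameter. For $\lambda=\mu=u$ we have $\widehat L=-L'(u)$, and (2.14) gives $\{v,u\}=1$.

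Let $(\tilde u,\tilde v)$ be another zero, with left null vector $\tilde\eta$. Let $\xi$ and $\tilde\xi$ now be any right null vectors at the two zeros. For $\lambda=u$ and $\mu=\tilde u$,
$$\eta\widehat L\tilde\xi=\frac{\tilde v-v}{u-\tilde u}\,\eta E\tilde\xi,\qquad \tilde\eta\widehat L\xi=\frac{\tilde v-v}{u-\tilde u}\,\tilde\eta E\xi.$$
The two terms of (2.14) cancel, which proves (1.1).

Now put $A=K(\mu)\operatorname{adj}(y-M(\mu))$. Then $dF(\mu,y)=-\operatorname{tr}(A\,dM(\mu))$, $[A,M(\mu)]=0$ and $A\beta(\mu)=G(\mu,y)$. Therefore
$$\{F(\mu,y),L(\lambda)\}=\frac{AL(\lambda)-M(\lambda)AE-(0\,|\,G(\mu,y))}{\lambda-\mu}.$$
The first $r$ columns equal $[A,M(\lambda)]/(\lambda-\mu)$. So $F(\mu,y)$ commutes with the spectral invariants of $M(\lambda)$.

Put $\lambda=u$ and use (2.15). The first two terms of the numerator cancel, leaving
$$\{F(\mu,y),u\}=-\xi_{r+1}\frac{\eta G(\mu,y)}{\mu-u}.$$
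The same formula holds for $v$ with $\zeta$ in place of $\xi$. The left side is a polynomial in $\mu,y$. The right side has degree less than $r$ in $y$ and weight at most $D-1$. So this polynomial lies in $W$, which completes the proof.

By density, the bracket on $\mathcal L/\Gamma\cong\mathcal U\times\mathcal F/W$ is everywhere the product of the symplectic bracket on $\mathcal U$ and the zero bracket. Restricting to the class of $F_0$, we obtain the main result.

**Theorem.** *Assume (A) and (B). The map sending a point of $\mathcal P$ to its ideal $I$ is a symplectic isomorphism of algebraic varieties*
$$\mathcal P\longrightarrow\mathcal U.$$
*Its inverse is the polynomial construction in the proof of Proposition 2. The integrals $H_\alpha$ commute, and at every point the separated equations hold in the form*
$$F_0+\sum_\alpha H_\alpha w_\alpha\in I,\qquad\text{equivalently}\qquad \sum_\alpha H_\alpha w_\alpha=-\rho F_0.\tag{2.16}$$
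*Each level set of the integrals is mapped isomorphically onto the set of ideals in $\mathcal U$ that contain its spectral polynomial. Wherever the $n$ zeros of $I$ are distinct, the $u_k,v_k$ are local coordinates satisfying (1.1), and (1.2) reads $F(u_k,v_k)=0$.*

If the constant data are real, so are all the formulas. Real points of $\mathcal P$ then correspond to ideals stable under complex conjugation.

The $u_k$ are the zeros of one explicit polynomial. Indeed, $R/I\cong R_r/\mathbb C[\lambda]G$ as $\mathbb C[\lambda]$-modules. Taking the determinant of the coefficients of $G$ in powers of $z$ and using (2.9), we get at every point
$$K^r\det(\beta,M\beta,\dots,M^{r-1}\beta)=c\prod_{k=1}^n(\lambda-u_k),\qquad c\ne0.\tag{2.17}$$

### 2.3 The Jacobi inversion problem on all level sets

We first locate the points where the integrals are dependent. For matrix polynomials with nodal spectral curves, such points were studied in [24]. The following formula holds for every spectral curve.

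**Proposition 4.** *Let $J\subset R$ be the ideal generated by the entries of $\operatorname{adj}T$. At every point of $\mathcal P$,*
$$\operatorname{rank}(dH_1,\dots,dH_n)=n-\dim R/J.\tag{2.18}$$
*Call the point regular if $J=R$. For every square-free $F\in F_0+W$, the corresponding level set is nonempty and its regular points are dense in it.*

*Proof.* The tangent space of $\mathcal U$ at $I$ is $\operatorname{Hom}_R(I,R/I)$. A tangent vector $\varphi$ sends $f\in I$ to the derivative $\dot f$ modulo $I$, where $f$ is deformed along with the ideal. In particular $\varphi(F)=\sum dH_\alpha(\varphi)w_\alpha$ in $R/I\cong W$. Since $I\subset J$, it suffices to show that the values $\varphi(F)$ fill $J/I$.

By the Theorem, each $\varphi$ comes from a variation $\dot T$. So $\varphi(F)=\operatorname{tr}(\dot T\operatorname{adj}T)$ lies in $J/I$.

Conversely, let $\dot T$ be any matrix over $R$. Let $\dot X,\dot G,\dot F$ be the resulting variations of (2.7). Differentiating $T\binom XG=F\binom ab$ gives
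$$T\binom{\dot X}{\dot G}\equiv\dot F\binom ab\pmod I.$$
The ideal $I$ of maximal minors has codimension two. By the Hilbert–Burch theorem [25, Theorem 20.15], the relations (2.8) generate all relations among $X,G,F$. Hence $(X,G,F)\mapsto(\dot X,\dot G,\dot F)$ defines an element $\varphi$ of $\operatorname{Hom}_R(I,R/I)$. It has $\varphi(F)=\operatorname{tr}(\dot T\operatorname{adj}T)$, which is an arbitrary element of $J/I$. This proves (2.18).

Let $F$ be square-free. A general vertical line meets the curve $F=0$ in $r$ points with $F_z\ne0$. No nonzero element of $W\subset R_r$ vanishes at all such points. So we can choose $n$ of them imposing independent conditions on $W$, and their ideal lies in the level set.

Every component of the level set has dimension at least $n$. Ideals of colength $\ell$ supported at one given point form an irreducible variety of dimension $\ell-1$ [26]. Hence the ideals containing $F$ that have a zero at one of the finitely many singular points of the curve form a set of dimension at most $n-1$. All the other ideals are regular, because a zero of $J$ is both a zero of $I$ and a singular point of the curve. This completes the proof.

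At a regular point, $T(\lambda,z)$ has corank at most one for all $(\lambda,z)$. So near each of its zeros $p$, the ideal $I$ is generated by $F$ and one further element $g_p$. For $\varphi$ tangent to the level set, define
$$\theta_\alpha(\varphi)=\sum_p\operatorname{Res}_p\frac{w_\alpha\,\varphi(g_p)\,d\lambda\wedge dz}{g_p\,F},\tag{2.19}$$
where Res is the Grothendieck residue [27, Chapter 5]. Since $\varphi(F)=0$, the transformation law for residues shows that (2.19) does not depend on the choice of $g_p$.

If the zeros are distinct and $F_z(u_k,v_k)\ne0$, we can take $g_p=\lambda-u_k$ and obtain
$$\theta_\alpha=-\sum_{k=1}^n\frac{w_\alpha(u_k,v_k)}{F_z(u_k,v_k)}\,du_k.\tag{2.20}$$
Thus (2.19) continues the Abel sums through collisions and through singular points of the curve.

**Proposition 5.** *On the regular part of every level set, the forms $\theta_\alpha$ are closed and the functions $Q_\alpha=\int\theta_\alpha$ are local coordinates. The flow of any Hamiltonian $h(H_1,\dots,H_n)$ is given by $\dot Q_\alpha=\partial h/\partial H_\alpha$.*

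*Proof.* Put $\partial_\gamma=\{H_\gamma,\cdot\}$. The points where (2.20) applies form an open subset of $\mathcal P$. It is nonempty, and hence dense, by the choice of points in the previous proof applied to $F_0$ plus a general constant. On this subset, differentiating $F(u_k,v_k)=0$ gives
$$\sum_\gamma w_\gamma(u_k,v_k)\,dH_\gamma=-F_\lambda(u_k,v_k)\,du_k-F_z(u_k,v_k)\,dv_k.\tag{2.21}$$
Taking the bracket with $u_l$, we find that the matrices
$$\big(w_\gamma(u_k,v_k)\big)_{k,\gamma}\qquad\text{and}\qquad\big(-\partial_\gamma u_l/F_z(u_l,v_l)\big)_{\gamma,l}$$
are mutually inverse. Multiplying them in the other order gives $\theta_\alpha(\partial_\gamma)=\delta_{\alpha\gamma}$.

Near any regular point, the $g_p$ can be chosen as fixed components of $X$ or $G$. The sum of the residues in a small ball about $p$ then depends continuously on the point of $\mathcal P$. So $\theta_\alpha(\partial_\gamma)=\delta_{\alpha\gamma}$ at all regular points. The $\theta_\alpha$ are therefore dual to a commuting frame on the regular part of the level set. This completes the proof.

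Suppose a soliton equation is factorized by the flows of $h_x$ and $h_t$. Its Jacobi inversion problem is then
$$\sum_{k=1}^n\int^{(u_k,v_k)}\frac{w_\alpha\,d\lambda}{F_z}=\gamma_\alpha-x\frac{\partial h_x}{\partial H_\alpha}-t\frac{\partial h_t}{\partial H_\alpha},\qquad \alpha=1,\dots,n,\tag{2.22}$$
with constants $\gamma_\alpha$. In general the left side is read as $-\int\theta_\alpha$. The eigenfunctions and the potentials are recovered from $I$ by Proposition 2.

If $K$ and $\det(z-Y^0)$ have no repeated roots, then every $F\in\mathcal F$ is square-free. In that case (2.22) holds on a dense invariant part of every level set.

## 3. The separation of variables for the KdV and Gelfand–Dickey equations

### 3.1 Binary constrained flows of the Gelfand–Dickey hierarchy

Let $e_1,\dots,e_r$ be the standard basis. Define $\mathcal E(\lambda)$ by $\mathcal Ee_{i+1}=e_i$ and $\mathcal Ee_1=\lambda e_r$, so that $\mathcal E^r=\lambda$. For a positive integer $q$ prime to $r$, take
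$$s=q/r,\qquad \epsilon_i=1-i/r,\qquad Y^0=\mathcal E^q,\qquad b=e_r.\tag{3.1}$$
Then
$$G^0=\lambda^N\sum_{l=0}^{r-1}z^{r-1-l}\mathcal E^{ql}e_r.$$
As $ql$ runs through all residues modulo $r$, the components of $G^0$ are exactly the monomials $\lambda^{N+\lfloor ls\rfloor}z^{r-1-l}$. So (B) holds. The group $\Gamma$ consists of the lower unitriangular matrices.

Let the $\kappa_i$ be the $r$ values of $\lambda^{1/r}$, ordered so that $z_i\sim\kappa_i^q$. Then $V_+$ is the sum of $\mathcal E$ and a lower triangular matrix independent of $\lambda$. This is the Drinfeld–Sokolov form of the scalar spectral problem of order $r$ [28]. The powers $\kappa_i^k$ give the time flows.

The Theorem therefore applies to the binary constrained Gelfand–Dickey flows, with
$$n=rN+\tfrac12(r-1)(q-1).$$
For $r=2$ and $q=2k_0+1$ we obtain the KdV constraints of all orders, with $n=2N+k_0$.

### 3.2 The separation of variables for the KdV equation

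To match the normalization of [8], take $r=2$, $s=\frac12$, $\epsilon=(\frac12,0)$, $b=e_2$ and $\Lambda$ diagonal. Put
$$Y^0=\begin{pmatrix}0&2\\-2\lambda&0\end{pmatrix},\qquad Y=\begin{pmatrix}\tau&2\\y-2\lambda&\tau'\end{pmatrix},\qquad F_0=K(z^2+4\lambda).$$
Here $G^0=\lambda^N(2,z)^T$, so (B) holds. The condition $F-F_0\in W$ reads
$$\tau'=-\tau,\qquad y=(\Phi\Psi)_{12}-\tfrac12\tau^2.$$

Each $\Gamma$-orbit has exactly one point with $\tau=0$. It is reached by $g=\left(\begin{smallmatrix}1&0\\ \tau/2&1\end{smallmatrix}\right)$. Since $\tau$ commutes with $\Phi$ and $\Psi$, the invariants $g\Phi$ and $\Psi g^{-1}$ are again canonically conjugate. Thus $\mathcal P$ is $\mathbb C^{4N}$ with its standard bracket, and
$$M=\begin{pmatrix}0&2\\-2\lambda-u&0\end{pmatrix}+\Phi(\lambda-\Lambda)^{-1}\Psi,\qquad u=-(\Phi\Psi)_{12}.\tag{3.2}$$
The traceless part of $M$ is twice the Lax matrix (2.19) of [8]. Write
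$$\det(z-M)=z^2+4\lambda+\sum_{j=1}^N\frac{H_j+H_{N+j}z}{\lambda-\lambda_j}.$$
The two Hamiltonians (2.22) of [8], which factorize $u_t=-\frac14(u_{xxx}+6uu_x)$, become
$$h_x=-\frac12\sum_jH_j,\qquad h_t=-\frac12\sum_j\lambda_jH_j+\frac18\Big(\sum_jH_{N+j}\Big)^2.$$
The Theorem and Proposition 5 now give the following.

**Proposition 6.** *The whole phase space $\mathbb C^{4N}$ of the binary constrained KdV flows is symplectically isomorphic to the space of ideals complementary to $\operatorname{span}\{\lambda^k,\lambda^kz:0\le k<N\}$. The $u_k$ are the $2N$ zeros of $K^2\det(\beta,M\beta)$, and at generic points*
$$v_k=\big(M_{11}-M_{21}\beta_1/\beta_2\big)(u_k)$$
*whenever $\beta_2(u_k)\ne0$. The Jacobi inversion problem for the KdV equation is*
$$\sum_{k=1}^{2N}\int^{(u_k,v_k)}\frac{K\,d\lambda}{(\lambda-\lambda_j)F_z}=\gamma_j+\frac12(x+\lambda_jt),\tag{3.3a}$$
$$\sum_{k=1}^{2N}\int^{(u_k,v_k)}\frac{zK\,d\lambda}{(\lambda-\lambda_j)F_z}=\gamma_{N+j}-\frac t4\sum_{i=1}^NH_{N+i},\qquad j=1,\dots,N.\tag{3.3b}$$

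The formula for $v_k$ holds because $(\beta_2,-\beta_1)$ is a left eigenvector of $M$ at $\lambda=u_k$. In contrast with (2.45) of [8], all $2N$ points enter (3.3) in the same way and lie on the same curve.

## 4. The separation of variables for the AKNS equations

### 4.1 Binary constrained flows of the $r\times r$ AKNS hierarchy

Let $s=m$ be a non-negative integer, let all $\epsilon_i$ vanish, and take $Y^0=\lambda^mC$ with a constant matrix $C$. Condition (B) then says that $b$ is cyclic for $C$. The group $\Gamma$ is trivial, and
$$n=rN+\tfrac12mr(r-1).$$
The integer $m$ measures the order of the constraint. For $m=0$ we have $Y=C$ and $\mathcal P=\mathbb C^{2rN}$ with its standard bracket. The Young diagram of $W$ is then an $N\times r$ rectangle.

Let $C=\operatorname{diag}(y_1,\dots,y_r)$ with distinct $y_i$, and write $M=\lambda^m(C+M_1\lambda^{-1}+\cdots)$. The choice $\kappa_i=c_i\lambda$ gives
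$$V_+=\lambda\operatorname{diag}(c_1,\dots,c_r)+u,\qquad u_{ii}=0,\qquad u_{ij}=\frac{c_i-c_j}{y_i-y_j}(M_1)_{ij}.\tag{4.1}$$
For $m=0$ we have $M_1=\Phi\Psi$, and (4.1) is the Bargmann constraint. The case $r=2$, $c_i=y_i=(-1)^i$ is the AKNS flow of [8]. Two choices of the $c_i$ factorize the wave interaction equations considered in [7]. The $c_i$ need not be distinct, so multicomponent AKNS spectral problems are included.

### 4.2 The separation of variables for the AKNS equations

For the Bargmann constraint the assumptions of the Theorem are also necessary.

**Proposition 7.** *Let $m=0$, and let $\Lambda,C,a,b$ be arbitrary. The ideal $I$ has finite colength at every point of $\mathbb C^{2rN}$ if and only if $a$ is cyclic for $\Lambda$ and $b$ is cyclic for $C$. In that case $(\Phi,\Psi)\mapsto I$ is a symplectic isomorphism of $\mathbb C^{2rN}$ onto the rectangular chart $\mathcal U$.*

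*Proof.* Sufficiency and the last statement are contained in the Theorem. If $a$ is not cyclic, there is a row $\eta\ne0$ with $\eta\Lambda=\lambda_0\eta$ and $\eta a=0$. At $\Phi=0$, $\Psi=0$, the row $(\eta,0)$ annihilates the bordered matrix along the whole line $\lambda=\lambda_0$. So $I$ has infinite colength. The same argument applies to $b$. This completes the proof.

In the diagonal case the inverse map has a simple form. Let $m=0$, let all entries of $a$ and $b$ equal 1, and put $\chi(z)=\det(z-C)$. The polynomials
$$w_{ji}=\frac{K\chi}{(\lambda-\lambda_j)(z-y_i)}$$
form a basis of $W$. We have
$$F=K\chi+\sum H_{ji}w_{ji},\qquad G_l=\frac{K\chi}{z-y_l}+\sum\xi^l_{ji}w_{ji},\qquad X_l=\frac{K\chi}{\lambda-\lambda_l}+\sum\zeta^l_{ji}w_{ji}.$$
Suppose the $rN$ zeros are distinct and avoid the lines $K\chi=0$. Then the square matrix
$$\mathsf C_{k,(j,i)}=\frac1{(u_k-\lambda_j)(v_k-y_i)}$$
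is invertible, and the vanishing of $F,G_l,X_l$ at the zeros gives
$$(\mathsf CH)_k=-1,\qquad (\mathsf C\xi^l)_k=-\frac1{v_k-y_l},\qquad (\mathsf C\zeta^l)_k=-\frac1{u_k-\lambda_l}.\tag{4.2}$$
Comparing the leading terms at $z=\infty$ in (2.8b) and at $\lambda=\infty$ in (2.8a), we get
$$\Phi_{lj}=\sum_i\xi^l_{ji},\qquad \Psi_{li}=\sum_j\zeta^l_{ji}.\tag{4.3}$$
So all eigenfunctions and adjoint eigenfunctions are rational symmetric functions of the separated pairs, with no square roots or exponentials.

Put $\sigma_i=\sum_jH_{ji}$. Expanding the roots $z_i$ of $F$ at $\lambda=\infty$, we find the Hamiltonian of the flow (4.1):
$$h_x=-\sum_{i,j}c_i\lambda_jH_{ji}+\sum_{i<l}\frac{c_i-c_l}{y_i-y_l}\sigma_i\sigma_l.$$
For any time flow $h_t$ of the hierarchy, the Jacobi inversion problem (2.22) becomes
$$\sum_{k=1}^{rN}\int^{(u_k,v_k)}\frac{w_{ji}\,d\lambda}{F_z}=\gamma_{ji}+\Big(c_i\lambda_j-\sum_{l\ne i}\frac{c_i-c_l}{y_i-y_l}\sigma_l\Big)x-\frac{\partial h_t}{\partial H_{ji}}\,t.\tag{4.4}$$

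If the curve is smooth in $\mathbb P^1\times\mathbb P^1$, it has genus $(r-1)(N-1)$ and $r+N$ points at infinity. The $rN$ differentials in (4.4) then span those with at most simple poles at these points. In that case (4.4) is the classical inversion problem on a generalized Jacobian, whose solution in theta functions is known (see [29,30]).

## 5. Concluding remarks

The passage from points to ideals cannot be avoided in the Theorem. The chart $\mathcal U$ contains the ideal spanned by the monomials outside $W$. By [26], it therefore contains an $(n-1)$-dimensional family of ideals with all $u_k=v_k=0$. The symmetric functions of the separated pairs do not distinguish the corresponding points of $\mathcal P$, whereas the ideals do.

The Theorem also transfers structures on the Hilbert scheme to the flows. For each $f\in R$, the bracket with $\{v_k,u_l\}=f(u_k,v_k)\delta_{kl}$ and $\{u_k,u_l\}=\{v_k,v_l\}=0$ extends to the Hilbert scheme [31]. Hence $\mathcal P$ carries an infinite-dimensional linear space of polynomial Poisson brackets. By (2.21), the integrals commute for all of them. This is the analogue for binary constrained flows of the family found in [15].

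Some cases are not covered. The Kaup–Newell Lax matrix of [8] is not of the type treated in section 2, and we prove no global statement for it. The matrices $\Lambda$ and $C$ may have Jordan blocks, but they must have cyclic vectors. In section 3 the order $q$ must be prime to $r$. Finally, at points where the integrals are dependent we obtain the separation of variables and the rank formula (2.18), but no inversion problem of the form (2.22).
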